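\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathsf V}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ty}[1]{m_{\mathsf{#1}}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{The extremals of Stanley's inequalities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

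\begin{abstract}
Ma and Shenfeld determined when equality holds in Stanley's inequalities for linear extensions that place a chain at prescribed positions. Their argument rests on the classification of the equality cases of the Alexandrov--Fenchel inequality for polytopes. We prove their theorem in full from the Alexandrov--Fenchel inequality itself and Hall's marriage theorem. The idea is to delete the elements of a linear extension one at a time, starting from the bottom. Equality survives these deletions up to a correction by a single line segment, and for supercritical posets no correction is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Log-concave sequences}
A log-concavity theorem $a_i^2\ge a_{i-1}a_{i+1}$ for a counting sequence raises a second problem: to find the objects that attain equality at a given index. When the inequality is imported from convex geometry, the obvious route to its extremals passes through the extremals of the geometric inequality. These can be far harder to understand than the inequality itself. We show that for Stanley's poset inequalities this route can be avoided.

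\subsection{Stanley's inequalities}
Let $P$ be a poset with $n$ elements that contains a chain $x_1<\cdots<x_k$, and let $Y$ be the set of its other elements. Fix positions $1\le i_1<\cdots<i_k\le n$. By convention, $x_0$ is below and $x_{k+1}$ is above all of $P$, and $i_0=0$, $i_{k+1}=n+1$. Fix $\ell\in\{1,\ldots,k\}$ with $i_{\ell-1}+1<i_\ell<i_{\ell+1}-1$.

Consider the linear extensions $\sigma:P\to\{1,\ldots,n\}$ with $\sigma(x_j)=i_j$ for all $j\ne\ell$. Let $\N_-$, $\N_=$ and $\N_+$ consist of those in which $\sigma(x_\ell)$ equals $i_\ell-1$, $i_\ell$ and $i_\ell+1$, respectively, and put $\N:=\N_-\cup\N_=\cup\N_+$. Stanley \cite[Theorem 3.2]{Sta81} proved that
\begin{equation}\label{eq:stanley}
|\N_=|^2\ge|\N_-|\,|\N_+|.
\end{equation}
Equality is automatic if $\N_=$ is empty, so the case of interest is $|\N_=|>0$.

\begin{definition}
For $\sigma\in\N$, the two elements other than $x_\ell$ in positions $i_\ell-1,i_\ell,i_\ell+1$ are the \emph{companions} of $x_\ell$. The earlier one is the \emph{lower} companion and the later one is the \emph{upper} companion.
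\end{definition}

\subsection{The extremals of Stanley's inequalities}
For $0\le j\le k$, call the positions between those of $x_j$ and $x_{j+1}$ \emph{block $j$}. For $y\in Y$ put
\[
r(y):=\max\{j:x_j<y\},\qquad d(y):=\min\{j:y<x_{j+1}\}.
\]
The integer interval $[r(y),d(y)]$ is the \emph{window} of $y$, and $y$ \emph{fits} $j$ if $j$ lies in its window. This says exactly that placing $y$ in block $j$ violates no relation between $y$ and the chain. Apart from the companions, block $j$ holds
\[
\kappa_j:=i_{j+1}-i_j-1-1_{j\in\{\ell-1,\ell\}}
\]
elements under every $\sigma\in\N$.

\begin{definition}\label{def:crit}
Suppose $|\N_=|>0$. The poset $P$ is \emph{supercritical} if, for every nonempty $J\subseteq\{j:\kappa_j>0\}$, at least $2+\sum_{j\in J}\kappa_j$ elements of $Y$ fit some member of $J$. It is \emph{critical} if the same holds with $1$ in place of $2$.
\end{definition}

This is \cite[Definition 2.11]{MS24} in different notation; see Remark \ref{rem:def}. We prove the following two theorems of Ma and Shenfeld, which together make up \cite[Theorems 1.3, 1.5 and 1.6]{MS24}.

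\begin{theorem}[\textbf{Supercritical extremals}]\label{thm:super}
For a supercritical poset $P$, the following are equivalent.
\begin{enumerate}[(i)]
\item $|\N_=|^2=|\N_-|\,|\N_+|$.
\item $|\N_-|=|\N_=|=|\N_+|$.
\item No $\sigma\in\N$ has a companion comparable to $x_\ell$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Critical and general extremals}]\label{thm:main}
Suppose $|\N_=|>0$, as holds in particular when $P$ is critical. The following are equivalent.
\begin{enumerate}[(i)]
\item $|\N_=|^2=|\N_-|\,|\N_+|$.
\item $|\N_-|=|\N_=|=|\N_+|$.
\item No $\sigma\in\N$ has both companions comparable to $x_\ell$. Moreover, there are integers $\mathrm N_1,\mathrm N_2\ge0$ such that each of $\N_-,\N_=,\N_+$ contains exactly $\mathrm N_1$ extensions in which only the lower companion is incomparable to $x_\ell$, exactly $\mathrm N_1$ in which only the upper one is, and exactly $\mathrm N_2$ in which both are.
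\end{enumerate}
When these conditions hold, the two companions are incomparable to each other in every $\sigma\in\N$ in which one of them is comparable to $x_\ell$.
\end{theorem}

\subsection{Convex geometry and combinatorics}
Stanley wrote the three counts as mixed volumes and applied the Alexandrov--Fenchel inequality. Shenfeld and van Handel \cite{SvH23} classified the equality cases of that inequality for polytopes, and deduced the case $k=1$ of the theorems above. The proof in \cite{MS24} also starts from this classification. It replaces $P$ by a closure, reduces to critical posets by induction on $k$, identifies eight families of extreme normal directions, and then determines the dilation and translation that the classification provides.

For $k=1$ there are other proofs. Chan and Pak \cite{CP24a} gave a linear-algebraic one, and Virtanen \cite{Vir26} recently obtained the equivalence of (i) and (ii) by a coupling argument. On the geometric side, Hu \cite{Hu26} has described the analogous kernels for supercritical nef classes, and Xiong and Zou \cite{XZ26} have extended \cite{SvH23} to all convex bodies. We know of no earlier proof for general $k$ that avoids a classification of this kind.

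The proof given here uses no result on geometric equality cases. Its basic mechanism is to write a mixed volume form as a sum of forms in one dimension less, and to pass a vector from the kernel of the sum to the kernels of the summands. This mechanism goes back to the Bochner method and the local Alexandrov--Fenchel inequality of Shenfeld and van Handel \cite{SvH19,SvH23}. Chan and Pak's combinatorial atlas \cite{CP24a}, the closest precedent for our argument, carries it out for $k=1$ by deleting elements of the poset.

For general $k$, equality is not inherited under deletion (Example \ref{ex:crit}). What we add is a weaker property that is inherited: the relevant vector lies in the kernel \emph{after a multiple of one coordinate segment is subtracted} (Propositions \ref{prop:peel} and \ref{prop:cut}). The segment takes the place of the degenerate pairs of \cite{SvH23}, and its direction corresponds to the mixed element of \cite{MS24}. The auxiliary lemmas that come from earlier work are credited where they appear, and are proved again here.

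\subsection{Organization of the paper}
Section \ref{sec:prelim} sets up the mixed volume forms, and Section \ref{sec:lin} contains the elementary counting. Section \ref{sec:outline} outlines the rest of the argument. Section \ref{sec:crit} records what we need about criticality, and Section \ref{sec:peel} proves the deletion step. Theorems \ref{thm:super} and \ref{thm:main} are proved in Sections \ref{sec:super} and \ref{sec:general}.

\section{Preliminaries}\label{sec:prelim}
In this section we encode linear extensions as schedules, express their numbers as mixed volumes, and derive the one consequence of the Alexandrov--Fenchel inequality that we use.

\subsection{Posets and schedules}
Subsets of $Y$ carry the induced order, and their elements keep the windows defined in $P$. Note that $r\le d$, and that both functions are order-preserving. For integers $0\le u\le v\le k$, let $Z[u,v]$ be the set of $y\in Y$ whose window is contained in $[u,v]$.

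A \emph{slot} is an integer in $[0,k]$. For a multiset $S$ of slots, $S_{[u,v]}$, $S_{<u}$, and so on denote the sub-multisets in the indicated ranges. Commas denote unions of multisets. Let $X\subseteq Y$, and let $S=\{s_1\le\cdots\le s_m\}$ with $m=|X|$. An \emph{$S$-schedule} of $X$ is a listing $y_1,\ldots,y_m$ of $X$ that respects the partial order and in which $y_i$ fits $s_i$ for each $i$. Let $e(X;S)$ be the number of these, with $e(\varnothing;\varnothing)=1$.

Let $T$ be the multiset that contains each $j$ exactly $\kappa_j$ times, so that $|T|=|Y|-2$. Erasing the chain from a linear extension gives bijections with schedules of $Y$, and
\begin{equation}\label{eq:counts}
|\N_-|=e(Y;T,\ell,\ell),\qquad |\N_=|=e(Y;T,\ell-1,\ell),\qquad |\N_+|=e(Y;T,\ell-1,\ell-1).
\end{equation}
In each such schedule, the companions come directly after the first $|T_{<\ell}|$ elements.

The next lemma is a form of the vanishing criterion of \cite[Theorem 1.12]{CPP23} and \cite[Theorem 5.3]{MS24}. In particular, it decides when $\N_=$ is empty.

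\begin{lemma}\label{lem:hall}
Let $|X|=|S|$. Then $e(X;S)>0$ if and only if $|X\cap Z[u,v]|\le|S_{[u,v]}|$ for all $u\le v$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, take $X'\subseteq X$ and split the union of its windows into maximal intervals. Each window lies in one of them, so the union contains at least $|X'|$ slots of $S$. By Hall's marriage theorem, there is a listing $y_1,\ldots,y_m$ of $X$ in which $y_i$ fits $s_i$. If $i<i'$ and $y_{i'}<y_i$, then
\[
r(y_{i'})\le r(y_i)\le s_i\le s_{i'}\le d(y_{i'})\le d(y_i),
\]
so these two elements still fit after they are exchanged. Each such exchange lowers the number of inversions relative to a fixed linear extension of $X$. We therefore reach a schedule.
\end{proof}

\subsection{Posets and mixed volumes}
For nonempty compact convex sets $C_i\subseteq\R^m$ and $\lambda_i\ge0$, Minkowski's theorem \cite[Theorem 5.1.7]{Sch14} states that
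\[
\Vol\Big(\sum_i\lambda_iC_i\Big)=\sum_{j_1,\ldots,j_m}\V(C_{j_1},\ldots,C_{j_m})\,\lambda_{j_1}\cdots\lambda_{j_m}.
\]
The mixed volume $\V$ is symmetric, nonnegative, and linear in each argument under nonnegative Minkowski combinations. The Alexandrov--Fenchel inequality \cite[Theorem 7.3.1]{Sch14} is
\begin{equation}\label{eq:AF}
\V(C_1,C_2,C_3,\ldots,C_m)^2\ge\V(C_1,C_1,C_3,\ldots,C_m)\,\V(C_2,C_2,C_3,\ldots,C_m).
\end{equation}

For $W\subseteq Y$ and a slot $j$, define the polytope
\[
K_j^W:=\{t\in[0,1]^W:\ t\text{ is order-preserving},\ t_y=0\text{ if }d(y)<j,\ t_y=1\text{ if }r(y)>j\}.
\]
It contains the indicator function of $\{y:r(y)>j\}$, so it is nonempty. For $y\in W$, let $E_y^W\subseteq\R^W$ be the segment from the origin to the $y$th coordinate vector. For $y\in Y\setminus W$, let $E_y^W:=\{0\}$.

To treat all $W$ at once, let $H$ be the real vector space with basis the symbols $K_0,\ldots,K_k$ and $E_y$, $y\in Y$. For $m=|W|$, let $\langle g_1,\ldots,g_m\rangle_W$ be the symmetric multilinear form on $H$ whose value on basis vectors is $m!$ times the mixed volume of the corresponding bodies in $\R^W$. For $W=\varnothing$ its value is $1$. We write $K_S$ for the list of the vectors $K_s$, $s\in S$. Part (a) below is Stanley's representation \cite{Sta81}.

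\begin{lemma}\label{lem:mv}
Let $W\subseteq Y$ and $m=|W|$.
\begin{enumerate}[(a)]
\item If $|S|=m$, then $\langle K_S\rangle_W=e(W;S)$.
\item $\langle E_y,g_2,\ldots,g_m\rangle_W$ equals $\langle g_2,\ldots,g_m\rangle_{W-y}$ if $y\in W$, and vanishes if $y\notin W$. In particular, the form vanishes whenever two of its arguments equal $E_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\lambda_0,\ldots,\lambda_k>0$ and put $\mu_j:=\sum_{i<j}\lambda_i$. Then
\[
\sum_j\lambda_jK_j^W=\{t\in\R^W:\ t\text{ is order-preserving and }\mu_{r(y)}\le t_y\le\mu_{d(y)+1}\text{ for all }y\}.
\]
The inclusion $\subseteq$ is immediate. For $\supseteq$, write $t=\sum_j\lambda_jt^j$, where $t^j_y$ is the point of $[0,1]$ nearest to $(t_y-\mu_j)/\lambda_j$; then $t^j\in K_j^W$.

A generic point of this set determines a multiset $S$ and an $S$-schedule: list the coordinates in increasing order, and record the interval $(\mu_j,\mu_{j+1})$ that contains each. If $S$ contains $j$ exactly $\nu_j$ times, then the points giving a fixed $S$-schedule form a set of volume $\prod_j\lambda_j^{\nu_j}/\nu_j!$. In Minkowski's theorem, the coefficient of $\prod_j\lambda_j^{\nu_j}/\nu_j!$ is $\langle K_S\rangle_W$.

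(b) The case $y\notin W$ is clear. For $y\in W$, let $\pi:\R^W\to\R^{W-y}$ be the coordinate projection. Every convex body $C$ satisfies $\Vol(C+\lambda E_y^W)=\Vol(C)+\lambda\Vol(\pi C)$. Comparing coefficients gives
\[
m\V(E_y^W,C_2,\ldots,C_m)=\V(\pi C_2,\ldots,\pi C_m).
\]
Clearly $\pi E_z^W=E_z^{W-y}$ and $\pi K_j^W\subseteq K_j^{W-y}$. The last inclusion is an equality: extend $t\in K_j^{W-y}$ by $t_y:=1$ if $r(y)>j$, and otherwise by $t_y:=\max(\{0\}\cup\{t_z:z\in W,\ z<y\})$.
\end{proof}

\subsection{Kernels of mixed volume forms}
For $|S|=|W|-2$, define a symmetric bilinear form on $H$ by
\[
Q_{W,S}(g,h):=\langle g,h,K_S\rangle_W.
\]
Its kernel is the set of $g$ with $Q_{W,S}(g,h)=0$ for all $h\in H$. The following consequence of \eqref{eq:AF} is standard.

\begin{lemma}\label{lem:hyp}
Let $Q=Q_{W,S}$, and let $p,g\in H$ satisfy $p\notin\ker Q$, $Q(p,p)\ge0$ and $Q(p,g)=0$. Then $Q(g,g)\le0$. If $Q(g,g)=0$, then $g-cp\in\ker Q$ for some $c\in\R$. If in addition $Q(p,p)>0$, then $g\in\ker Q$.
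\end{lemma}

\begin{proof}
Let $o$ be the sum of the basis vectors of $H$. The matrix of $Q$ is nonnegative and nonzero, so $Q(o,o)>0$. Let $H_0:=\{h:Q(h,o)=0\}$. For $h\in H_0$ and large $\lambda$, the vector $h+\lambda o$ has positive coefficients and so represents a convex body. Applying \eqref{eq:AF} to $h+\lambda o$ and $o$ gives $Q(h,h)\le0$. Thus $Q$ is negative semidefinite on $H_0$. Consequently, any $h\in H_0$ with $Q(h,h)=0$ is orthogonal to $H_0$ as well as to $o$, and lies in $\ker Q$.

It follows that $p\notin H_0$, so we can choose $c$ with $h:=g-cp\in H_0$. Then
\[
Q(g,g)=Q(h,h)-c^2Q(p,p)
\]
is a sum of two nonpositive terms. If it vanishes, then $h\in\ker Q$ and $c^2Q(p,p)=0$.
\end{proof}

\section{Linear extensions}\label{sec:lin}
Here we prove the easy implications, and reduce Theorem \ref{thm:main} to a single statement about companions. The counting is that of \cite[Lemmas 3.1, 3.3 and Corollary 3.4]{MS24}.

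\subsection{Decomposition by companions}
Delete $x_\ell$ from each $\sigma\in\N$, and let $\Omega$ be the resulting set of listings of $P-x_\ell$. Label a companion $\mathsf A$, $\mathsf B$ or $\mathsf I$ according as it is above, below or incomparable to $x_\ell$. Let $\ty{XY}$ count the members of $\Omega$ whose lower companion has label $\mathsf X$ and whose upper companion has label $\mathsf Y$. When $x_\ell$ is put back before, between or after the companions, only its relations with the companions can be violated. Hence
\begin{equation}\label{eq:types}
\begin{aligned}
|\N_-|&=\ty{II}+\ty{IA}+\ty{AI}+\ty{AA},\\
|\N_=|&=\ty{II}+\ty{IA}+\ty{BI}+\ty{BA},\\
|\N_+|&=\ty{II}+\ty{IB}+\ty{BI}+\ty{BB}.
\end{aligned}
\end{equation}
In types $\mathsf{AI}$ and $\mathsf{IB}$, transitivity forces the companions to be incomparable to each other. Exchanging them injects type $\mathsf{AI}$ into type $\mathsf{IA}$, and type $\mathsf{IB}$ into type $\mathsf{BI}$. So
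\begin{equation}\label{eq:swap}
\ty{AI}\le\ty{IA},\qquad\ty{IB}\le\ty{BI}.
\end{equation}

\subsection{Sufficiency}
Condition (iii) of Theorem \ref{thm:super} makes all three counts equal to $\ty{II}$. Condition (iii) of Theorem \ref{thm:main} makes them all equal to $2\mathrm N_1+\mathrm N_2$. Thus (iii)$\Rightarrow$(ii)$\Rightarrow$(i) in both theorems. For the remaining implication we will use the following.

\begin{lemma}\label{lem:count}
If equality holds in \eqref{eq:stanley} and $\ty{AA}=\ty{BB}=0$, then condition (iii) and the last assertion of Theorem \ref{thm:main} hold.
\end{lemma}

\begin{proof}
By the AM--GM inequality, \eqref{eq:types} and \eqref{eq:swap},
\[
2|\N_=|\le|\N_-|+|\N_+|\le2(\ty{II}+\ty{IA}+\ty{BI})\le2|\N_=|.
\]
Equality throughout gives $|\N_-|=|\N_+|$, $\ty{AI}=\ty{IA}$, $\ty{IB}=\ty{BI}$ and $\ty{BA}=0$. The first three of these imply $\ty{IA}=\ty{BI}$. This is (iii), with $\mathrm N_1=\ty{IA}$ and $\mathrm N_2=\ty{II}$. The two injections are now bijections, so the companions are also incomparable to each other in types $\mathsf{IA}$ and $\mathsf{BI}$.
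\end{proof}

\section{Proof outline}\label{sec:outline}
It remains to prove (i)$\Rightarrow$(iii). For the rest of the paper we make the following assumption.

\begin{assumption}\label{ass}
$|\N_=|^2=|\N_-|\,|\N_+|>0$.
\end{assumption}

Put
\[
Q:=Q_{Y,T},\qquad a:=|\N_=|/|\N_-|,\qquad f:=K_{\ell-1}-aK_\ell.
\]
By \eqref{eq:counts} and Lemma \ref{lem:mv}, we have $Q(f,K_\ell)=Q(f,K_{\ell-1})=0$ and $Q(K_\ell,K_\ell)>0$. Lemma \ref{lem:hyp} therefore gives
\begin{equation}\label{eq:ker}
f\in\ker Q.
\end{equation}

For $\sigma\in\N$ and $0\le q\le|T_{<\ell}|$, let $W_q^\sigma$ be $Y$ without the $q$ elements of $Y$ that $\sigma$ lists first. Let $T^q$ be $T$ without its $q$ smallest slots, and put
\[
Q_q^\sigma:=Q_{W_q^\sigma,\,T^q}.
\]
Thus $Q_0^\sigma=Q$. At the last value $q=|T_{<\ell}|$, the companions are the first two remaining elements, and information about them can be read off from the kernel.

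We define a threshold $q_*$ in Section \ref{sec:crit}, and show in Section \ref{sec:peel} that from $q_*$ onward a kernel vector of the form $f-cE_w$ stays in the kernel as $q$ grows. For supercritical posets $q_*=0$, so we can start from \eqref{eq:ker} with $c=0$. In general, Section \ref{sec:general} reaches $q_*$ in one step, at the cost of allowing $c\ne0$.

We only discuss companions below $x_\ell$. Reversing the order of $P$ and the positions exchanges $\N_-$ with $\N_+$ and $\mathsf A$ with $\mathsf B$. It preserves Assumption \ref{ass} and Definition \ref{def:crit}, so it yields the corresponding statements for companions above $x_\ell$.

\section{Notions of criticality}\label{sec:crit}
This section measures how crowded an interval of blocks is, and locates the threshold $q_*$. Define the \emph{excess} of an interval by
\[
\eps[u,v]:=|Z[u,v]|-|T_{[u,v]}|.
\]
Since $\N_-$ and $\N_+$ are nonempty, \eqref{eq:counts} and Lemma \ref{lem:hall} show that
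\begin{equation}\label{eq:excess}
\eps[u,v]\le2,\qquad\text{and}\qquad\eps[u,v]\le0\ \text{ unless }\ \ell-1,\ell\in[u,v].
\end{equation}
Also $\eps[0,k]=2$. We may therefore define
\[
u_*:=\max\{u:\eps[u,v]>0\text{ for some }v\},\qquad q_*:=|T_{<u_*}|,
\]
and \eqref{eq:excess} gives $u_*\le\ell-1$.

\begin{lemma}\label{lem:super}
If $P$ is supercritical, then $q_*=0$.
\end{lemma}

\begin{proof}
Choose $v$ with $\eps[u_*,v]>0$, and let $J$ be the set of $j\notin[u_*,v]$ with $\kappa_j>0$. If $q_*>0$, then $J$ is nonempty. No element of $Z[u_*,v]$ fits a member of $J$, so
\[
|Y|-|Z[u_*,v]|\ge2+|T|-|T_{[u_*,v]}|.
\]
As $|Y|=|T|+2$, this says that $\eps[u_*,v]\le0$, a contradiction.
\end{proof}

From the threshold onward, spare slots can be moved to the front.

\begin{lemma}\label{lem:move}
Let $j\ge u_*$ and $X\subseteq Y$. Let $R$ and $S$ be multisets of slots that are all at least $j$, and suppose $R$ contains $T_{>j}$. If $e(X;R,S)>0$, then this number remains positive when every slot of $S$ is replaced by $j$.
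\end{lemma}

\begin{proof}
We check the condition of Lemma \ref{lem:hall}. If $u\le j$, the replacement does not decrease the number of slots in $[u,v]$. If $u>j$, then $u>u_*$, and so $|Z[u,v]|\le|T_{[u,v]}|\le|R_{[u,v]}|$.
\end{proof}

\begin{remark}\label{rem:def}
Let $\gamma=2$ in the supercritical case and $\gamma=1$ in the critical case. For the same sets $J$ as in Definition \ref{def:crit}, the condition in \cite[Definition 2.11]{MS24} is
\[
\sum_{[u,v]}|\{z\in P:x_u<z<x_{v+1}\}|\le|J\cap\{\ell-1,\ell\}|-\gamma+\sum_{[u,v]}(i_{v+1}-i_u-1),
\]
where the sums run over the maximal intervals of $[0,k]\setminus J$. Subtract the $v-u$ chain elements between $x_u$ and $x_{v+1}$ from each summand on both sides. The left side becomes the number of elements of $Y$ that fit no member of $J$. The right side becomes $|Y|-\gamma-\sum_{j\in J}\kappa_j$. So the two definitions agree.
\end{remark}

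\section{Deleting the first element}\label{sec:peel}
We now prove the inductive step, and then see what it says about the companions.

\begin{proposition}\label{prop:peel}
Let $\sigma\in\N$ and $q_*\le q<|T_{<\ell}|$. Let $g=f-cE_w$, where $c\in\R$ and $w\in Y$. If $g\in\ker Q_q^\sigma$, then $g\in\ker Q_{q+1}^\sigma$.
\end{proposition}

\begin{proof}
Put $W:=W_q^\sigma$ and $R:=T^{q+1}$, and let $j$ be the smallest slot of $T^q$. Then $u_*\le j\le\ell-1$, and Lemma \ref{lem:move} applies to $j$ and $R$. If $w\notin W$, then $E_w$ lies in both kernels and we may replace $g$ by $f$. So we may assume $w\in W$.

Consider the symmetric trilinear form $C(g_1,g_2,g_3):=\langle g_1,g_2,g_3,K_R\rangle_W$. By Lemma \ref{lem:mv}(b),
\[
C(K_j,\cdot,\cdot)=Q_q^\sigma,\qquad C(E_y,\cdot,\cdot)=Q_{W-y,R}\quad\text{for }y\in W.
\]
For $X\subseteq W$, let $F(X)$ be the set of minimal elements of $X$ that fit $j$. Sorting schedules by their first element gives
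\begin{equation}\label{eq:first}
e(X;S,j)=\sum_{y\in F(X)}e(X-y;S)\qquad\text{if all slots of $S$ are at least $j$.}
\end{equation}
Define
\[
G:=\{y\in F(W):e(W-y;R,j,j)>0\},\qquad\Delta:=K_j-\sum_{y\in G}E_y.
\]

\emph{Step 1: $C(\Delta,g,g)=0$.} Let $s,s'\ge j$ be slots. By Lemma \ref{lem:mv} and \eqref{eq:first},
\begin{align}
C(\Delta,K_s,K_{s'})&=\sum_{y\in F(W)\setminus G}e(W-y;R,s,s'),\label{eq:KK}\\
C(\Delta,E_w,K_s)&=\sum_{y\in F(W-w)\setminus G}e(W-w-y;R,s).\label{eq:EK}
\end{align}
In \eqref{eq:EK} we used that $G\setminus\{w\}\subseteq F(W-w)$ and that $C(E_w,E_w,\cdot)=0$.

Every term of \eqref{eq:KK} vanishes, by Lemma \ref{lem:move} and the definition of $G$. Since $f$ is a combination of $K_{\ell-1}$ and $K_\ell$, and $\ell-1\ge j$, we get $C(\Delta,f,f)=C(\Delta,f,K_j)=0$. Now test the hypothesis against $\Delta$:
\[
0=Q_q^\sigma(\Delta,g)=C(\Delta,f-cE_w,K_j)=-c\,C(\Delta,E_w,K_j).
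\]
If $c\ne0$, then every term of \eqref{eq:EK} vanishes for $s=j$, and hence for all $s\ge j$ by Lemma \ref{lem:move}. So $c\,C(\Delta,E_w,f)=0$ whatever the value of $c$. Therefore
\[
C(\Delta,g,g)=C(\Delta,f,f)-2c\,C(\Delta,E_w,f)+c^2\,C(\Delta,E_w,E_w)=0.
\]

\emph{Step 2: $g\in\ker Q_{W-y,R}$ for every $y\in G$.} Step 1 gives
\[
\sum_{y\in G}Q_{W-y,R}(g,g)=C(K_j,g,g)=Q_q^\sigma(g,g)=0.
\]
For $y\in G$ we have
\[
Q_{W-y,R}(K_j,g)=Q_q^\sigma(E_y,g)=0,\qquad Q_{W-y,R}(K_j,K_j)>0.
\]
By Lemma \ref{lem:hyp}, each term of the sum is nonpositive, and so each is zero. The same lemma then puts $g$ in each kernel.

Finally, let $y$ be the element of $W$ that $\sigma$ lists first. It occupies the slot $j$, so $y\in F(W)$. The rest of $\sigma$ shows that $e(W-y;R,s,s')>0$ for some $s,s'\in\{\ell-1,\ell\}$. Hence $y\in G$ by Lemma \ref{lem:move}, and $Q_{W-y,R}=Q_{q+1}^\sigma$.
\end{proof}

\begin{corollary}\label{cor:end}
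Let $\sigma\in\N$, and suppose $f-cE_w\in\ker Q_{q_*}^\sigma$. Then at most one companion in $\sigma$ is below $x_\ell$. If $c=0$, then neither is.
\end{corollary}

\begin{proof}
Put $q:=|T_{<\ell}|$, $W:=W_q^\sigma$ and $Q':=Q_q^\sigma$. Repeated use of Proposition \ref{prop:peel} gives $f-cE_w\in\ker Q'$. The numbers
\[
n_-:=Q'(K_\ell,K_\ell),\qquad n_=:=Q'(K_{\ell-1},K_\ell),\qquad n_+:=Q'(K_{\ell-1},K_{\ell-1})
\]
count schedules of $W$ with exactly zero, one and two slots smaller than $\ell$, respectively. One of the three is positive, since it counts the restriction of $\sigma$. Both companions belong to $W$, and an element below $x_\ell$ fits only slots smaller than $\ell$.

If both companions are below $x_\ell$, then $n_-=n_==0$, and so $Q'(f,f)=n_+>0$. This contradicts $Q'(f,f)=c^2Q'(E_w,E_w)=0$.

If $c=0$ and some companion is below $x_\ell$, then $n_-=0$. But $f\in\ker Q'$ gives $n_==an_-$ and $n_+=an_=$, so all three numbers vanish. This is again a contradiction.
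\end{proof}

\section{Supercritical posets}\label{sec:super}
No further preparation is needed in the supercritical case.

\begin{proof}[Proof of Theorem \ref{thm:super}]
By Section \ref{sec:lin}, it suffices to prove (iii) under Assumption \ref{ass}. Lemma \ref{lem:super} gives $q_*=0$. By \eqref{eq:ker}, Corollary \ref{cor:end} then applies with $c=0$ to every $\sigma\in\N$. Hence no companion is below $x_\ell$. By order reversal, none is above $x_\ell$.
\end{proof}

\section{Critical and general posets}\label{sec:general}
When $q_*>0$, we delete the first $q_*$ elements all at once. This is the step that introduces the segment.

\begin{proposition}\label{prop:cut}
For every $\sigma\in\N$, there exist $c\in\R$ and $w\in Y$ with $f-cE_w\in\ker Q_{q_*}^\sigma$.
\end{proposition}

\begin{proof}
Put $u:=u_*$, and choose $v$ to maximize $\eps[u,v]$. By \eqref{eq:excess}, $\eps[u,v]\in\{1,2\}$ and $\ell-1,\ell\in[u,v]$. Put $Z:=Z[u,v]$. For a multiset $S$, write $S_\inn$ and $S_\out$ for its slots inside and outside $[u,v]$.

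We use the following form of the splitting of \cite[Section 6]{MS24}. If $Z\subseteq X\subseteq Y$, $|S|=|X|$ and $|S_\inn|=|Z|$, then
\begin{equation}\label{eq:product}
e(X;S)=e(Z;S_\inn)\,e(X\setminus Z;S_\out).
\end{equation}
Indeed, in any $S$-schedule the elements of $Z$ fill the slots of $S_\inn$. Conversely, schedules of $Z$ and of $X\setminus Z$ always merge into a schedule of $X$. To see this, note that an element $y\notin Z$ above a member of $Z$ has $r(y)\ge u$, so its slot in $S_\out$ is larger than $v$. Likewise, an element $y\notin Z$ below a member of $Z$ has $d(y)\le v$, so its slot is smaller than $u$.

Let $\mathcal W:=\{W_{q_*}^\sigma:\sigma\in\N\}$. The set $W=W_{q_*}^\sigma$ consists of the elements that $\sigma$ places in blocks $u,\ldots,k$, so it contains $Z$. The form $Q_{q_*}^\sigma=Q_{W,T_{\ge u}}$ depends only on $W$, and we denote it by $Q_W$. Below, $s$ and $s'$ range over $\{\ell-1,\ell\}$.

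\emph{Case 1: $\eps[u,v]=2$.} Let $W=W_{q_*}^\sigma$. By \eqref{eq:product},
\begin{align*}
Q(K_s,K_{s'})&=e(Z;T_\inn,s,s')\,e(Y\setminus Z;T_\out),\\
Q_W(K_s,K_{s'})&=e(Z;T_\inn,s,s')\,e(W\setminus Z;T_{>v}).
\end{align*}
The last factor in each line is positive, since it counts a restriction of $\sigma$. So $Q_W$ is a positive multiple of $Q$ on the span of $K_{\ell-1}$ and $K_\ell$. Hence $Q_W(f,f)=Q_W(f,K_\ell)=0<Q_W(K_\ell,K_\ell)$, and Lemma \ref{lem:hyp} gives $f\in\ker Q_W$.

\emph{Case 2: $\eps[u,v]=1$.} First we check that
\begin{equation}\label{eq:pos}
e(Z;T_\inn,\ell-1)>0.
\end{equation}
In Lemma \ref{lem:hall} it suffices to consider subintervals of $[u,v]$. A subinterval of positive excess must start at $u$, by the choice of $u$. It then has excess $1$, by the choice of $v$, and it contains the additional slot $\ell-1$, by \eqref{eq:excess}. This proves \eqref{eq:pos}.

Let $W=W_{q_*}^\sigma$. The extension $\sigma$ places $|T_\inn|+2=|Z|+1$ elements in blocks $u,\ldots,v$. Let $w\in W$ be the one that is not in $Z$. By Lemma \ref{lem:mv} and \eqref{eq:product},
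\begin{align*}
Q(E_w,K_s)&=e(Z;T_\inn,s)\,e((Y-w)\setminus Z;T_\out),\\
Q_W(E_w,K_s)&=e(Z;T_\inn,s)\,e((W-w)\setminus Z;T_{>v}).
\end{align*}
Again the last factors are positive because of $\sigma$. Thus $Q_W(E_w,f)$ is a multiple of $Q(E_w,f)$, which is zero by \eqref{eq:ker}. Also $E_w\notin\ker Q_W$ by \eqref{eq:pos}, and $Q_W(E_w,E_w)=0$. Lemma \ref{lem:hyp} with $p=E_w$ now gives $Q_W(f,f)\le0$. This holds for every $W\in\mathcal W$.

For $W\in\mathcal W$, the set $Y\setminus W$ is a lower set of $Y$. So any schedule of $Y\setminus W$ with slots $T_{<u}$ can be followed by any schedule of $W$ with slots $T_{\ge u},s,s'$. Sorting schedules by their first $q_*$ elements therefore gives
\[
Q(K_s,K_{s'})=\sum_{W\in\mathcal W}e(Y\setminus W;T_{<u})\,Q_W(K_s,K_{s'}),
\]
and the coefficients are positive. Since $Q(f,f)=0$, it follows that $Q_W(f,f)=0$ for every $W\in\mathcal W$. Applying Lemma \ref{lem:hyp} once more with $p=E_w$, we get $f-cE_w\in\ker Q_W$ for some $c$.
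\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{sec:lin}, it suffices to prove (iii) and the last assertion under Assumption \ref{ass}. Proposition \ref{prop:cut} and Corollary \ref{cor:end} give $\ty{BB}=0$, and order reversal gives $\ty{AA}=0$. Lemma \ref{lem:count} completes the proof.
\end{proof}

\begin{example}\label{ex:crit}
The segment cannot be omitted. In \cite[Example 1.4]{MS24}, $k=3$, $\ell=2$ and $T=\{0,3\}$. The elements $y_1,y_2,y_3,y_4$ have windows $[0,1]$, $[2,3]$, $[1,2]$, $[0,3]$, and the only relation among them is $y_1<y_2$. All three counts equal $4$, so $f=K_1-K_2$, and $u_*=q_*=1$. After the first element $y_1$ is deleted, the counts become $4,3,2$. Equality is lost, so $f$ is not in the kernel of the new form. The vector $f+E_{y_2}$ is.
\end{example}

\begin{remark}
The conclusion of Theorem \ref{thm:super} holds for every poset with $|\N_=|>0$ when $\ell\in\{1,k\}$. By order reversal we may take $\ell=1$. Under Assumption \ref{ass} we then have $u_*=q_*=0$, so no companion is below $x_\ell$ by Corollary \ref{cor:end}. This forces $\mathrm N_1=0$ in Theorem \ref{thm:main}. In particular we recover the case $k=2$, which is due to Chan and Pak \cite[Lemma 9.1]{CP24b}.
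\end{remark}

\section*{Notation index}
\begin{itemize}
\item $r(y)$, $d(y)$, $\kappa_j$, $\N$: Section 1.
\item $Z[u,v]$, $e(X;S)$, $T$, $K_j$, $E_y$, $Q_{W,S}$: Section \ref{sec:prelim}.
\item $\ty{XY}$: Section \ref{sec:lin}.
\item $Q$, $a$, $f$, $W_q^\sigma$, $T^q$, $Q_q^\sigma$: Section \ref{sec:outline}.
\item $\eps[u,v]$, $u_*$, $q_*$: Section \ref{sec:crit}.
\end{itemize}

\end{document}
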